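# Finiteness, decidability and trinomials in the unfair 0–1 polynomial problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The unfair 0–1 polynomial conjecture states that if a polynomial with coefficients in $\{0,1\}$ is a product of two monic polynomials with nonnegative real coefficients, then both factors have coefficients in $\{0,1\}$. We prove that for every $m$ only finitely many polynomials of degree $m$ can be factors in a counterexample, with no restriction on the other factor. Each of them occurs in a counterexample whose degree is bounded by a computable function of $m$, so the conjecture for factors of degree $m$ is decidable. We also prove the conjecture when one factor has at most three terms, and when the coefficients of one factor are totally real. No computer calculation is used.

## 1. Introduction

In this paper a *factorization* is an identity $AB=C$ in which $A$ and $B$ are monic with nonnegative real coefficients, and $C$ is a 0–1 polynomial with $C(0)=1$. The last condition only removes powers of $x$. If $A$ is not a 0–1 polynomial, we call the factorization *unfair* and $A$ an *unfair factor*.

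The unfair 0–1 polynomial conjecture says that unfair factors do not exist. Equivalently, if the sum of two independent finitely supported integer random variables is uniform on its support, then so is each summand. The question is attributed to Letac (see [Gh]) and is Problem 28 in Green's list [Gr].

### Previous results

Krasner and Ranulac [KR] proved the conjecture for $C=1+x+\dots+x^N$, and their argument covers all palindromic $C$. Hasanbegović [Hs] treats factors with palindromic support and certain $C$ with a large gap. Zhang has verified the conjecture for $\deg C\le45$, as reported in [NPP].

Most recent work fixes the shape of $A$ and lets $B$ be arbitrary.

* Ghidelli [Gh] excluded $A=1+tx^2+x^5$ for $0<t<1$.
* Hare [Hr] sorted the candidates of degree at most 15 into 7,141,686 coefficient patterns and excluded all but 975. This settles the degrees $m\le6$ and $m=8$. Each remaining pattern is a continuous family, and his search has no guarantee of termination.
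* Dvorsky [Dv], together with a companion paper cited there, excluded $A=1+tx^2+x^k$ for all $k\ge7$. He leaves open the trinomials with other middle exponents.

All three results are computer-assisted. The problem for a fixed degree is infinite in two ways: the coefficients of $A$ range over a continuum, and the degree of $B$ is unbounded.

### New results

Our first theorem removes both infinities in every degree.

**Theorem A.** *Let $m\ge2$.*

1. *There are only finitely many unfair factors of degree $m$. The coefficients of such a factor are algebraic integers that generate a field of degree at most $(60\log 2m)^m$, and all their conjugates have modulus at most $3^m$.*
2. *There is a computable function $N(m)$ such that every unfair factor of degree $m$ occurs in a factorization with $\deg C\le N(m)$.*

*Hence there is an algorithm that, given $m$, lists all unfair factors of degree $m$. In particular it decides the conjecture for factors of degree $m$.*

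The second theorem is uniform in the degree. It contains the main theorems of Ghidelli and Dvorsky.

**Theorem B.** *No polynomial $1+tx^j+x^k$ with $0<j<k$ and $0<t<1$ is an unfair factor. Thus the conjecture holds whenever one factor has at most three terms.*

The third theorem restricts neither the degrees nor the number of terms.

**Theorem C.** *The coefficients of an unfair factor generate a number field that is not totally real. In particular, they cannot all lie in a quadratic field or in a cyclotomic field.*

We do not prove the full conjecture, and the algorithm of Theorem A is not practical.

The proofs use all Galois conjugates of a factorization at once. Conjugation destroys positivity, but it preserves the vanishing coefficients that positivity forces. Section 2 proves Theorem C, Sections 3 and 4 prove Theorem A, and Section 5 proves Theorem B using only Section 2. The only deep external result is Baker's theorem, which is needed for Theorem A(2).

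## 2. Conjugates and reversals

Let $AB=C$ be a factorization and $m=\deg A$. Write $a_n,b_n,c_n$ for the coefficients, extended by zero to all $n\in\mathbb Z$. Put $F^*(x)=x^{\deg F}F(1/x)$.

Every product $a_ib_n$ is at most 1. Since $A$ and $B$ are monic and $a_0b_0=1$, we get
$$0\le a_n,b_n\le1,\qquad a_0=b_0=1. \tag{2.1}$$
So $A^*B^*=C^*$ is also a factorization. The term $a_mb_0$ already contributes 1 to $c_m$, so
$$a_{m-i}b_i=0\qquad(i\ge1). \tag{2.2}$$
Call $n\in\mathbb Z$ a *hole* if $c_n=0$. By positivity,
$$a_ib_{n-i}=0\quad\text{for every hole } n\text{ and every } i. \tag{2.3}$$

The roots of $C$ are algebraic units of modulus less than 2. Hence the coefficients of $A$ and $B$ are algebraic integers. Let $K$ be the field generated by the coefficients of $A$. It contains those of $B=C/A$. For $\sigma\in\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$ we have $A^\sigma B^\sigma=C$, and $A^\sigma,B^\sigma$ have the same supports as $A,B$.

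For rational factors the next lemma is well known. It goes back to Ljunggren's method [Lj, Fi].

**Lemma 2.1.** *Let $C=FG$ be a 0–1 polynomial with $C(0)=1$, where $F$ and $G$ are monic with coefficients in a totally real number field. Then $F^*G$ is a 0–1 polynomial.*

*Proof.* Let $N=\deg C$ and $D=F^*G=\sum d_nx^n$. Then $DD^*=CC^*$ and $D(1)=C(1)$. Comparing coefficients of $x^N$ gives $\sum d_n^2=\sum c_n^2=\sum c_n=\sum d_n$. Therefore
$$\sum_{n=0}^N(2d_n-1)^2=N+1 .$$
Each $2d_n-1$ is a nonzero totally real algebraic integer. By the AM–GM inequality, the mean of the conjugates of its square is at least 1, with equality only if the square is 1. Averaging the displayed identity over all embeddings gives $d_n\in\{0,1\}$ for every $n$. ∎

**Proof of Theorem C.** Let $AB=C$ be unfair, and let $i$ be the least index for which $a_i$ or $b_i$ is not an integer. The equation for $c_i$ shows that $a_i+b_i\in\mathbb Z$, so neither is an integer. Hence
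$$[x^m]\,A^*B=\sum_n a_nb_n\ge1+a_ib_i>1 .$$
By Lemma 2.1, $K$ is not totally real. The last assertion follows because $K\subset\mathbb R$, and a real subfield of an abelian number field is totally real. ∎

## 3. Finitely many factors in each degree

We show that any two conjugates of $A$ differ in a root of large height, and that $C$ has few roots of large height.

Let $h$ be the absolute logarithmic Weil height. For an algebraic unit $\rho$, the number $2h(\rho)$ is the mean of $\bigl|\log|\rho'|\bigr|$ over the conjugates $\rho'$ of $\rho$. Let $\operatorname{ord}$ denote the order of vanishing at $0$.

**Lemma 3.1.** *If $A^\sigma\ne A$, then $\operatorname{ord}(A^\sigma-A)\ne\operatorname{ord}\bigl((A^\sigma)^*-A^*\bigr)$.*

*Proof.* Suppose both orders equal $i$. Then $i\ge1$ and $a_{m-i}^\sigma\ne a_{m-i}$, so $a_{m-i}\neq0$. From $A^\sigma/A=B/B^\sigma$ we get $\operatorname{ord}(B^\sigma-B)=i$, so $b_i\ne0$. This contradicts (2.2). ∎

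We turn this asymmetry into a height bound by the Blaschke product method of Smyth [Sm] and Schinzel [Sc].

**Lemma 3.2.** *Suppose $A^\sigma\neq A$, and let $\mathcal Z$ be the multiset of zeros and poles of $A^\sigma/A$. Then*
$$\sum_{\rho\in\mathcal Z}h(\rho)\ge\operatorname{arcsinh}\tfrac14>\tfrac29 .$$

*Proof.* With suitable signs $\epsilon_\rho=\pm1$,
$$\frac{A^\sigma}{A}=\prod_{\rho\in\mathcal Z}(1-x/\rho)^{\epsilon_\rho},\qquad \frac{(A^\sigma)^*}{A^*}=\prod_{\rho\in\mathcal Z}(1-\rho x)^{\epsilon_\rho}.$$
Let $i$ be the smaller of the two orders in Lemma 3.1. One of these functions is $1+O(x^{i+1})$. The other is $1+\delta x^i+O(x^{i+1})$, where $\delta$ is a nonzero algebraic integer.

For $\tau$ in the Galois group of the splitting field of $C$, put
$$R_\tau(x)=\prod_{\rho\in\mathcal Z}\left(\frac{1-x/\rho^\tau}{1-\overline{\rho^\tau}\,x}\right)^{\epsilon_\rho},\qquad \mu_\tau=\frac12\sum_{\rho\in\mathcal Z}\bigl|\log|\rho^\tau|\bigr| .$$
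Then $R_\tau=1+\delta_\tau x^i+O(x^{i+1})$ with $|\delta_\tau|=|\delta^\tau|$. Also $|R_\tau|=1$ on the unit circle, because $\prod\rho^{\epsilon_\rho}=1$.

A factor with $|\rho^\tau|=1$ equals 1. Every other factor has the form $(\beta(x)/\beta(0))^{\pm1}$, where $\beta$ is a Blaschke factor with $\beta(0)=\min(|\rho^\tau|,|\rho^\tau|^{-1})$. Thus
$$R_\tau=\frac{f/f_0}{g/g_0},$$
where $f=\sum f_nx^n$ and $g=\sum g_nx^n$ are finite Blaschke products, $f_0,g_0>0$, and $f_0g_0=e^{-2\mu_\tau}$. Taking moduli on the unit circle gives $f_0=g_0=e^{-\mu_\tau}$. So $f=R_\tau g$, and $f_i-g_i=\delta_\tau g_0$.

We use the classical inequality $|f_i|\le1-|f_0|^2$ for holomorphic functions bounded by 1 on the disc. (Average $f(\omega x)$ over the $i$th roots of unity $\omega$ and apply the Schwarz–Pick lemma in the variable $x^i$.) Applied to $f$ and $g$, it gives
$$|\delta^\tau|\le 2(1-g_0^2)/g_0=4\sinh\mu_\tau .$$
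The mean of $\log|\delta^\tau|$ is nonnegative, the mean of $\mu_\tau$ is $\sum_{\mathcal Z}h(\rho)$, and $\log\sinh$ is concave on $(0,\infty)$. Hence $1\le4\sinh\sum_{\mathcal Z}h(\rho)$. ∎

The next lemma is a standard application of Jensen's formula.

**Lemma 3.3.** *If $\mathcal R$ is a Galois-stable set of $D\ge1$ roots of $C$, then $\sum_{\rho\in\mathcal R}h(\rho)\le\frac12\bigl(1+\log(D+1)\bigr)$.*

*Proof.* Since the roots are units, the sum equals $\sum_{\mathcal R}\log^+(1/|\rho|)$. For $0<r<1$, the formulas of Jensen and Parseval give
$$\sum_{\rho\in\mathcal R}\log^+\frac r{|\rho|}\le\frac1{2\pi}\int_0^{2\pi}\log|C(re^{i\theta})|\,d\theta\le\frac12\log\frac1{1-r^2}.$$
So the sum of the heights is at most $D\log(1/r)-\frac12\log(1-r^2)$. Take $r^2=D/(D+1)$. ∎

**Proof of Theorem A(1).** Call a root $\rho$ of $C$ *heavy* if $h(\rho)>1/(9m)$. Let $D$ be the number of distinct heavy roots. Lemma 3.3 gives $D\le\frac92m(1+\log(D+1))$, which implies $D\le20m\log2m$ for $m\ge2$.

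In Lemma 3.2 the multiset $\mathcal Z$ has at most $2m$ elements, so it contains a heavy root. Heights are Galois invariant. Hence any two distinct conjugates of $A$ have different multisets of heavy roots. Each of these multisets has at most $m$ elements, so
$$[K:\mathbb Q]\le\binom{D+m}{m}\le\bigl(e(1+D/m)\bigr)^m\le(60\log2m)^m .$$
The roots of each $A^\sigma$ have modulus less than 2, so $|a_n^\sigma|\le3^m$. Only finitely many algebraic integers satisfy these two bounds, and they can be listed. ∎

## 4. Bounding the other factor

**Proposition 4.1.** *Let $A$ be a nonconstant monic polynomial with $A(0)=1$ whose coefficients are algebraic integers in $[0,1]$. One can compute a number $\kappa(A)$ such that, in every factorization $AB=C$,*
$$|b_n^\sigma|\le\kappa(A)\qquad\text{for all }n\text{ and }\sigma .$$

This is easy if no conjugate of $A$ has a root on the unit circle. That is the hypothesis of the finite-state test for 0–1 multiples in [DJS]. To handle roots on the circle, including repeated roots, we use (2.3).

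We need the following standard consequence of Baker's theorem on linear forms in logarithms (see [BW]). If $\lambda\ne0$ is algebraic and not a root of unity, there is a computable $\kappa$ such that
$$|\lambda^e-1|\ge(2e)^{-\kappa}\qquad\text{for all integers }e\ge1. \tag{4.1}$$

**Lemma 4.2.** *Let $\lambda_1,\dots,\lambda_v$ be algebraic numbers of modulus 1 such that $\lambda_i/\lambda_j$ is not a root of unity for $i\ne j$. There is a computable $\kappa$ with the following property. Let $0<\delta\le\frac12$, and let $J$ be an interval of at least $\delta^{-\kappa}$ integers. If $\psi(q)=\sum_j\gamma_j\lambda_j^q$ satisfies $|\psi(q)|\le\varepsilon$ for at least $\delta|J|$ values $q\in J$, then $\max_j|\gamma_j|\le\delta^{-\kappa}\varepsilon$.*

*Proof.* We use induction on $v$, the case $v=1$ being trivial. Taking $\kappa\ge3$, we have $\delta|J|\ge4$. Consider the gaps between consecutive values $q\in J$ with $|\psi(q)|\le\varepsilon$. Fewer than $\delta|J|/2$ of them exceed $2/\delta$, so at least $\delta|J|/4$ do not. Hence some gap $e\le2/\delta$ occurs at least $\delta^2|J|/8\ge\delta^5|J|$ times. At that many points,
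$$\psi(q+e)-\lambda_v^e\psi(q)=\sum_{j<v}\gamma_j(\lambda_j^e-\lambda_v^e)\lambda_j^q$$
has modulus at most $2\varepsilon$. The induction hypothesis and (4.1) bound $\gamma_j$ for $j<v$. One small value of $\psi$ then bounds $\gamma_v$. ∎

### Proof of Proposition 4.1

All implied constants depend only on $A$. They come from linear algebra on finitely many algebraic numbers determined by $A$, and from Lemma 4.2, so they are computable.

Let $E$ be the Galois number field generated by the roots of all conjugates of $A$. These roots are units, and none equals 1 because $A(1)\neq0$. Call a pair $(\rho,i)$ with $i\ge1$ *admissible* if $(1-x/\rho)^i$ divides some conjugate of $A$. For an admissible pair and $n\in\mathbb Z$, put
$$s_{\rho,i}(n)=(1-1/\rho)^{-i}-[x^n]\frac{C(x)}{(1-x/\rho)^i},\qquad s_{\rho,0}(n)=1-c_n .$$
The quotient here is a polynomial. These numbers lie in $E$ and have a common denominator depending only on $A$. They satisfy $s_{\rho,i}(n)^\tau=s_{\rho^\tau,i}(n)$ and
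$$s_{\rho,i}(n)-\rho^{-1}s_{\rho,i}(n-1)=s_{\rho,i-1}(n). \tag{4.2}$$
Moreover,
$$s_{\rho,i}(n)=O(1)\quad\text{if }|\rho|\ne1,\text{ or if }(1-x/\rho)^i\text{ divides }A\text{ itself}. \tag{4.3}$$
In the first case $(1-x/\rho)^{-i}$ has an absolutely convergent Laurent expansion on the unit circle. In the second case the quotient is $B$ times a fixed polynomial, and $0\le b_n\le1$.

Let $M=3+\max|s_{\rho,i}(n)|$, the maximum being over all admissible pairs and all $n$. Call a quantity *small* if it is $O\bigl((\log M)^{O(1)}\bigr)$. We will show that every $s_{\rho,i}(n)$ is small. Then $M$ itself is small, so $M=O(1)$. The proposition follows by expanding $1/A^\sigma$ in partial fractions in $B^\sigma=C/A^\sigma$.

We will use the following form of Liouville's inequality, which is proved by taking norms.

**(L)** If $\omega\in E\setminus\{0\}$ has denominator $O(1)$ and all its conjugates are $O(Y)$, where $Y\ge1$, then all conjugates of $1/\omega$ are $O(Y^{O(1)})$.

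We argue by induction on $i$. Fix $i\geq 1$, and assume that all $s_{\rho,e}(n)$ with $e<i$ are small. Fix a conjugate $A^\sigma$, and let $\mu_\rho$ be the multiplicity of $\rho$ as a root of $A^\sigma$. Put
$$\Omega=\{\rho:\ |\rho|=1,\ \mu_\rho\ge i\}.$$
By (4.3), it suffices to show that $s_{\rho,i}(n)$ is small for $\rho\in\Omega$.

**Step 1: a relation at every hole.** Let $P=x^i(d/dx)^iA^\sigma$. Its support lies in that of $A$. So by (2.3), at every hole $n$,
$$[x^n]\,\bigl(C\cdot P/A^\sigma\bigr)=[x^n]\,PB^\sigma=0 .$$
The partial fraction expansion of $P/A^\sigma$ consists of a constant and multiples of $(1-x/\rho)^{-e}$ with $1\le e\le\min(i,\mu_\rho)$. When $\mu_\rho\ge i$, the coefficient of $(1-x/\rho)^{-i}$ is $(-1)^iw_\rho$, where $w_\rho=\mu_\rho!/(\mu_\rho-i)!>0$. By (4.3) and the induction hypothesis, $\sum_{\rho\in\Omega}w_\rho s_{\rho,i}(n)$ is small at every hole.

Let $L$ be the number of roots of unity in $E$. Partition $\Omega$ into classes $\Gamma$ according to the value $\lambda_\Gamma=\rho^L$. The ratio of two distinct $\lambda_\Gamma$ is not a root of unity, and $\Gamma$ consists of roots of unity exactly when $\lambda_\Gamma=1$. Give $\mathbb C^\Gamma$ the inner product $\langle z,u\rangle=\sum w_\rho z_\rho\overline{u_\rho}$, and set
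$$z_\Gamma(n)=\bigl(\rho^ns_{\rho,i}(n)\bigr)_{\rho\in\Gamma},\qquad u_\Gamma(n)=(\rho^n)_{\rho\in\Gamma}.$$
Thus $u_\Gamma(n+L)=\lambda_\Gamma u_\Gamma(n)$, and our relation says that
$$\sum_\Gamma\langle z_\Gamma(n),u_\Gamma(n)\rangle\ \text{ is small at every hole }n. \tag{4.4}$$
Write $\nabla z(n)=z(n)-z(n-1)$. By (4.2),
$$\nabla z_\Gamma(n)=\bigl(\rho^ns_{\rho,i-1}(n)\bigr)_{\rho\in\Gamma}\ \text{ is small},\qquad \nabla^iz_\Gamma(n)=(1-c_n)u_\Gamma(n). \tag{4.5}$$

The *type* of a finite interval $I\subset\mathbb Z$ is the set $R\subset\{0,\dots,L-1\}$ of residues modulo $L$ of the holes in $I$. Let $V_{\Gamma,R}$ be the span of the vectors $u_\Gamma(r)$, $r\in R$. For each of these finitely many subspaces, fix finitely many linear forms over $E$ that define it. If $\ell$ is one of the forms defining $V_{\Gamma,R}$, then by (4.5),
$$\phi(n)=\ell(z_\Gamma(n))\ \text{ is a polynomial of degree}<i\text{ on each interval of type }R. \tag{4.6}$$

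**Step 2: an exact constraint when $\lambda_\Gamma\ne1$.** We claim that there is a positive integer $W=O(\log M)$ such that, for all such classes, $z_\Gamma(n)\in V_{\Gamma,R}$ whenever $n$ is the last point of an interval of $W$ integers of type $R$.

Take $\phi$ as in (4.6), fix $\rho_0\in\Gamma$, and put $\omega(n)=\rho_0^{-n}\phi(n)$. The ratios $\rho/\rho_0$ for $\rho\in\Gamma$ are roots of unity. So $\omega(n)$ has bounded denominator and all its conjugates are $O(M)$.

By Kronecker's theorem there is $\tau$ with $\varrho=|\rho_0^\tau|>1$. Then $|\rho^\tau|=\varrho$ for all $\rho\in\Gamma$, and (4.3) gives $\phi(n)^\tau=O(\varrho^n)$ for all $n$. Interpolate the polynomial $\phi^\tau$ from the first $i$ points of the interval. At the last point $n$ we obtain
$$\omega(n)^\tau=O(W^i\varrho^{-W}).$$
If $W$ is a sufficiently large multiple of $\log M$, then (L) forces $\omega(n)=0$. This proves the claim.

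**Step 3: the classes with $\lambda_\Gamma\ne1$ are small.** Fix $n_0\in\mathbb Z$. Put $\delta=2^{-L}/W$ and $T=\lceil\delta^{-\kappa}\rceil$, where $\kappa$ comes from Lemma 4.2 for the numbers $\lambda_\Gamma^{-1}$ of all classes. Cut $[n_0,n_0+TW)$ into $T$ blocks of length $W$. Since $TW$ is small, (4.5) shows that $z_\Gamma(n)-z_\Gamma(n_0)$ is small throughout this interval, for every class.

At least $2^{-L}T$ blocks have the same type $R$. So for each $r\in R$ the interval contains at least $\delta TW$ holes $n=r+qL$. The corresponding $q$ lie in an interval of $TW$ integers. By (4.4), at each of them
$$\sum_\Gamma\lambda_\Gamma^{-q}\langle z_\Gamma(n_0),u_\Gamma(r)\rangle$$
is small. By Lemma 4.2, each $\langle z_\Gamma(n_0),u_\Gamma(r)\rangle$ is small. Hence the orthogonal projection of $z_\Gamma(n_0)$ onto $V_{\Gamma,R}$ is small.

If $\lambda_\Gamma\ne1$, then Step 2, applied to a block of type $R$, shows that the distance from $z_\Gamma(n_0)$ to $V_{\Gamma,R}$ is also small. So $z_\Gamma(n_0)$ is small.

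**Step 4: the class of roots of unity.** Let $\Gamma$ be the class with $\lambda_\Gamma=1$, if there is one, and drop the subscript $\Gamma$. By (4.4) and Step 3,
$$\langle z(n),u(r)\rangle\ \text{ is small at every hole }n\equiv r\pmod L. \tag{4.7}$$

We first prove:

(∗) *If $I$ has type $R$ and $n,n'\in I$, then $z(n)-z(n')$ is at small distance from $V_R$.*

Take $\phi$ as in (4.6). Its increments are small, so it suffices to show that either $\phi$ is constant on $I$ or $|I|$ is small. Suppose that $|I|>i$ and that $\phi$ has degree $e\ge1$ on $I$. The $e$th difference of this polynomial is a nonzero constant $\omega\in E$ with bounded denominator. All conjugates of $\omega$ are small, by (4.5) and the induction hypothesis. By (L), all conjugates of $1/\omega$ are small.

Now take $\tau=\sigma^{-1}$. For each $\rho\in\Gamma$, the polynomial $(1-x/\rho^\tau)^i$ divides $A$ itself. So $\phi(n)^\tau=O(1)$ by (4.3). An $e$th difference with step $v=\lfloor(|I|-1)/e\rfloor$ gives $v^e\omega^\tau=O(1)$. Hence $|I|$ is small, and (∗) follows.

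Next we show, by induction on $|R|$, that $z$ has small oscillation on every interval $I$ of type $R$. The argument is in the spirit of the perceptron cycling theorem [BL].

For $R=\emptyset$ the assertion is (∗). Otherwise fix $n\in I$, and choose a shortest interval $I'$ of type $R$ with $n\in I'\subset I$. Either $I'=\{n\}$, or deleting an endpoint other than $n$ leaves an interval of smaller type. By the induction on $|R|$ and (4.5), $z$ has small oscillation on $I'$. The interval $I'$ contains a hole in each residue class $r\in R$. So (4.7) shows that the projection of $z(n)$ onto $V_R$ is small. This holds for every $n\in I$, and together with (∗) it proves the assertion.

This induction has at most $L$ steps, so its constants depend only on $A$. Since $z(-1)=O(1)$, every $z(n)$ is small. This completes the induction on $i$ and proves the proposition. ∎

**Proof of Theorem A(2).** Part (1) gives a computable finite list that contains all unfair factors of degree $m$ and whose members satisfy the hypotheses of Proposition 4.1. Fix $A$ in this list. In every factorization $AB=C$, all $b_n$ lie in the computable finite set $\mathcal F_A$ of integers of $K$ whose conjugates have modulus at most $\kappa(A)$.

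Suppose such a factorization exists, and choose $B$ of least degree. We claim that the windows $(b_{n-m+1},\dots,b_n)$, for $0\le n\le\deg B$, are distinct. If the windows at $n<n'$ agree, put $\tilde b_k=b_k$ for $k\le n$ and $\tilde b_k=b_{k+n'-n}$ for $k>n$. Every coefficient of $A\tilde B$ is a coefficient of $C$, and $\tilde b_0=1$. So $\tilde B$ is monic and gives a factorization of smaller degree, a contradiction.

Thus $\deg B<|\mathcal F_A|^m$, and we may take $N(m)=m+\max_A|\mathcal F_A|^m$. To list the unfair factors of degree $m$, test all monic divisors of degree $m$ of all 0–1 polynomials of degree at most $N(m)$, using exact arithmetic with algebraic numbers. ∎

## 5. All trinomials

Suppose that $AB=C$ is a factorization with $A=1+tx^j+x^k$ and $0<t<1$. Put $l=k-j$. By (2.2), $b_l=0$. If $j=l$, then $c_j=t$, which is impossible. After reversing all three polynomials if necessary, we may assume $j<l$.

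The plan is to reverse all conjugates of $A$ at once. This produces a second 0–1 polynomial $C'$, and a few coefficients of $C$ and $C'$ turn out to be incompatible. In this section primes do not denote derivatives.

Let $t_1,\dots,t_d$ be the conjugates of $t$, and set
$$X=x^j,\quad Z=x^l,\quad \xi=\frac X{1+XZ},\quad \zeta=\frac Z{1+XZ},\quad g(u)=\prod_{\nu=1}^d(1+t_\nu u)\in\mathbb Z[u].$$
The polynomials $1+t_\nu X+XZ$ divide $C$. They are pairwise coprime, since their differences are monomials. So their product $H=(1+XZ)^dg(\xi)\in\mathbb Z[x]$ divides $C$. We have $H^*=(1+XZ)^dg(\zeta)$. By Lemma 2.1,
$$C'=C\,\frac{g(\zeta)}{g(\xi)}\quad\text{is a 0–1 polynomial.} \tag{5.1}$$

For a power series $F=\sum f_nx^n$ and $p,q\in\mathbb Z$, write $f(p,q)=f_{pj+ql}$. Call $pj+ql$ the *weight* of $(p,q)$ and of $X^pZ^q$. Coefficients of negative weight are zero. We expand functions of $\xi,\zeta$ as formal series in $X,Z$ and then substitute, so it does not matter that different pairs may have the same weight. In this notation,
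$$c(p,q)=b(p,q)+t\,b(p-1,q)+b(p-1,q-1). \tag{5.2}$$

The next lemma contains everything we need from positivity.

**Lemma 5.1.** *There is an integer $r\ge3$ such that:*

*(a) $c(p,q)=0$ for $p<r$ and $q<0$; $c(r,-1)=0$; and $c(r,q)=1$ for some $q<0$.*

*(b) $c(p,0)=1$ for $0\le p\le r+1$; $c(p,1)=1$ for $1\le p\le r+1$; and $c(p,1)=0$ for $p\le0$.*

*Moreover:*

*(c) $(1-X+XZ)C$ has nonnegative coefficients.*

*Proof.* Let $r$ be the least $p$ such that $b(p,q)\ne0$ for some $q<0$. It exists and is positive, because $b(l,-j)=1$ and coefficients of negative weight vanish. By (5.2), $c(p,q)=b(p,q)$ for $p\le r$ and $q<0$. This gives the first and last assertions of (a).

Let $1\le p\le r$ and suppose $b(p-1,0)>0$. Then $c(p,0)=1$. Since $b(p-1,-1)=0$, we get $b(p,0)\ge1-t>0$. Thus $b(p,0)>0$ for $0\le p\le r$, and (5.2) gives the first two assertions of (b).

If $b(r,-1)=1$, then $c(r+1,0)\ge t\,b(r,0)+1>1$. So $c(r,-1)=0$. Consequently $c(r,q)=1$ for some $q\le-2$. This gives $rj\ge2l>2j$, so $r\ge3$.

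If $n<k$ and $b_n=0$, then $c_n=tb_{n-j}<1$, so $c_n=b_{n-j}=0$. Starting from $b_l=0$, this proves the last assertion of (b).

Finally, a negative coefficient in (c) would require $c_n=c_{n-k}=0$ and $c_{n-j}=1$. The first two conditions give $b_{n-j}=b_{n-j-k}=0$. Then $c_{n-j}=tb_{n-2j}<1$, a contradiction. ∎

**Lemma 5.2.** *Let $G(u)=1-\alpha u^e-\beta u^{e+1}+\cdots$ with $e\ge2$. Let $F$ be a power series with $f_0=1$, with $f_n\in\{0,1\}$ for $n<j$, and with $f(p,1)=0$ for $p\le0$. Put*
$$F'=F\,G(\zeta)/G(\xi),\qquad \Delta_n=f'_n-f_n,\qquad \theta=f(e+1,-e),\qquad \eta=f(e+1,1-e).$$
*Then $\theta\in\{0,1\}$, and:*

*(i) $\Delta_n=0$ for $n<ej$, and $\Delta(e,0)=\alpha$.*

*(ii) $\Delta(p,1)=-\alpha f(p,1-e)$ for $p\le e$.*

*(iii) $\Delta(e+1,1)+\theta\,\Delta(e+1,0)=-\alpha\bigl[e-f(1,1)+\eta+\theta\,(1-f(1,0))\bigr]$.*

*Proof.* The pair $(e+1,-e)$ has weight less than $j$, so $\theta\in\{0,1\}$. Since $e\ge2$, we have $1/G=1+\alpha u^e+\beta u^{e+1}+\cdots$. Using $j<l$, and omitting monomials of weight greater than $(e+1)j+l$, we get
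$$\frac{G(\zeta)}{G(\xi)}-1=\alpha X^e+\beta X^{e+1}+\sum_{i\ge e+2}\gamma_iX^i-e\alpha X^{e+1}Z-\alpha Z^e-\beta Z^{e+1}$$
for some constants $\gamma_i$. Multiply by $F$ and use $f(p,1)=0$ for $p\le0$. This gives (i), (ii), and
$$\Delta(e+1,0)=\alpha f(1,0)+\beta-\alpha\theta,\qquad \Delta(e+1,1)=\alpha f(1,1)-e\alpha-\alpha\eta-\beta\theta .$$
Since $\theta^2=\theta$, these two identities give (iii). ∎

**Proof of Theorem B.** Write $g=1+g_1u+\cdots$. By (5.1), $c'_j=c_j-g_1=1-g_1$, so $g_1\in\{0,1\}$. In each case we apply Lemma 5.2 to a nonconstant $G\in\mathbb Z[u]$ with no linear term. We choose $e$ so that $\alpha\ne0$.

*Case 1: $g_1=0$.* Take $G=g$, $F=C$ and $F'=C'$. By Lemma 5.1(b), $f(1,0)=f(1,1)=1$. So (iii) reads
$$\Delta(e+1,1)+\theta\,\Delta(e+1,0)=-\alpha(e-1+\eta),\qquad \eta\ge0 .$$
The left side has modulus at most 2, so $e\le3\le r$. Then $c(e,0)=1$, and (i) gives $\alpha=-1$. The right side is therefore positive. But $c(e+1,0)=c(e+1,1)=1$, so the left side is at most 0. This is a contradiction.

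*Case 2: $g_1=1$.* Take
$$G=(1-u)g,\qquad F=(1-X+XZ)C,\qquad F'=(1-Z+XZ)C'.$$
Then $F'=FG(\zeta)/G(\xi)$ by (5.1). We have $f_n=c_n$ for $n<j$. Lemma 5.1 shows that all $f_n\ge0$ and that
$$\begin{aligned}
&f(p,q)=c(p,q)\quad(p\le r,\ q<0),\qquad f(p,0)=0\quad(1\le p\le r+1),\\
&f(p,1)=0\quad(p\le0),\qquad f(1,1)=2,\qquad f(p,1)=1\quad(2\le p\le r+1).
\end{aligned}$$
So Lemma 5.2 applies. By the definition of $F'$,
$$f'(p,q)=c'(p,q)-c'(p,q-1)+c'(p-1,q-1). \tag{5.3}$$
Since $C'$ is $C$ times a power series in $X$ and $Z$, Lemma 5.1(a) gives $c'(p,q)=0$ for $p<r$ and $q<0$. Hence
$$c'(p,0)=f'(p,0)=\Delta(p,0)\qquad(1\le p<r). \tag{5.4}$$

Suppose $e<r$. By (5.4) and (i), $c'(e-1,0)=0$ and $c'(e,0)=\alpha$, so $c'(e,0)=1$. Then (5.3) gives $f'(e,1)\le0$. But $f(e,1-e)=0$, so (ii) gives $f'(e,1)=f(e,1)=1$. Therefore $e\ge r$.

Now (5.4) gives $c'(r-1,0)=0$. For $q<0$ the pair $(r,q)$ has weight less than $ej$, so $f'(r,q)=f(r,q)$. That is,
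$$c'(r,q)-c'(r,q-1)=c(r,q)\qquad(q<0).$$
Summing over $q<0$ and using Lemma 5.1(a), we get $c'(r,-1)=1$. Then (5.3) gives
$$\Delta(r,0)=c'(r,0)-1,\qquad \Delta(r,1)=c'(r,1)-c'(r,0)-1 . \tag{5.5}$$
The sum of these two numbers is negative. If $e>r$, both vanish by (i) and (ii), because $(r,1-e)$ then has negative weight. So $e=r$. Now $\Delta(r,0)=\alpha\neq0$, and (5.5) forces $\alpha=-1$ and $c'(r,0)=0$.

One more application of (5.3) gives
$$\Delta(r+1,1)\le-c'(r+1,0),\qquad \Delta(r+1,0)\le c'(r+1,0)+1 .$$
Since $\theta\in\{0,1\}$, the left side of (iii) is at most $\theta$. Its right side is $r-2+\eta+\theta\ge1+\theta$. This contradiction shows that $A$ is not an unfair factor.

Finally, by (2.1), any other factor with at most three terms is a 0–1 polynomial. Its cofactor then has integer coefficients in $[0,1]$, so it is a 0–1 polynomial too. ∎
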